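\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\bchi{\overline{\chi}}
\newcommand\dbar{\overline{\partial}}
\newcommand\av[1]{\big\langle #1\big\rangle}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\ncrk{ncrk}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\bn{BN}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
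\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A rank-uniform Faltings criterion]{A rank-uniform Faltings criterion via Brill--Noether theory of branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a smooth projective complex curve. We prove that a single very general bundle $F$ of rank $k$ almost detects the semistability of all bundles $E$ of all ranks: $h^0(E\otimes F)$ is given by the Harder--Narasimhan filtration of $E$, up to an error $O(k^{1-\delta})\rk E$. It follows that a single very general tuple of $k\times k$ matrices computes the noncommutative rank of every linear pencil, of any size, up to a factor $1-O(k^{-\delta})$. Both statements come from a Brill--Noether bound, with a power saving and uniform in the rank, for general branched covers of the curve.
\end{abstract}

\maketitle

\section{Introduction}

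By a theorem of Faltings \cite{Fal}, a vector bundle $E$ on a curve is semistable if and only if $H^*(E\otimes F)=0$ for some bundle $F\neq0$. The bundle $F$ depends on $E$, and its rank has to grow with that of $E$. In the theory of Bridgeland stability conditions, on the other hand, one needs bounds on sections which hold for all semistable bundles at once and are linear in the rank. An example is the Brill--Noether number $\bn_C$ of Feyzbakhsh--Koseki--Liu--Rekuski \cite{FKLR}, the upper limit of $h^0/\rk$ over stable bundles on $C$ whose slope tends to $g(C)-1$. They used it to construct stability conditions on Calabi--Yau threefolds, and asked how it behaves for a very general curve.

The difficulty with such questions is that genericity gives no obvious information. The generic object has a fixed number of moduli, whereas the bundle is chosen afterwards and has about $(\rk E)^2$ of them. In this paper, we show that genericity nevertheless saves a power. Throughout, $Y$ is an \emph{arbitrary} smooth projective complex curve of genus $g_Y\geq1$.

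\begin{Thm}\label{thm:bundle}
There are an absolute constant $\delta>0$ and a constant $A=A(g_Y)$ with the following property. Let $F$ be a very general bundle on $Y$ of rank $k$ and any given degree. Then every vector bundle $E$ on $Y$ satisfies
\[
0\ \leq\ h^0(E\otimes F)-\max_{E'\subset E}\chi(E'\otimes F)\ \leq\ A\,k^{1-\delta}\rk E .
\]
In particular, if $E$ is semistable and $\chi(E\otimes F)=0$, then $h^0(E\otimes F)\leq Ak^{1-\delta}\rk E$.
\end{Thm}

Clifford's theorem gives only $O(k)\rk E$. The point of Theorem \ref{thm:bundle} is the order of the quantifiers: $E$ may depend on $F$, and its rank may be arbitrarily large compared with $k$.

The theorem has a consequence in noncommutative algebra. A \emph{pencil} is a matrix $\mathbf A=A_0+A_1x_1+\dots+A_lx_l$, where the $A_j$ are complex matrices of a common size. Its \emph{noncommutative rank} $\ncrk\mathbf A$ is its rank over the free skew field on $x_1,\dots,x_l$. For $X\in M_k(\C)^l$, put $\mathbf A(X)=A_0\otimes I+\sum_jA_j\otimes X_j$.

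\begin{Thm}\label{thm:pencil}
Let $X\in M_k(\C)^l$ be very general. Then every pencil $\mathbf A$ in $l$ variables, of any size and with arbitrary complex coefficients, satisfies
\[
\big(1-A\,k^{-\delta}\big)\ncrk\mathbf A\ \leq\ \frac1k\rk\mathbf A(X)\ \leq\ \ncrk\mathbf A,
\]
where $\delta>0$ is absolute and $A$ depends only on $l$.
\end{Thm}

For instance, this holds almost surely for independent Haar unitary matrices. We deduce both theorems from a bound on the following invariant.

\begin{Def}
For a smooth projective curve $C$, we set
\[
Q(C)\coloneqq\sup\left\{\frac{h^0(E)\,h^1(E)}{(\rk E)^2}\colon\ E\text{ is a semistable bundle on }C\right\}.
\]
\end{Def}

Thus $\bn_C\leq\sqrt{Q(C)}$. For $k\geq2$ and even $b\geq2k$, let $\cH_{k,b}$ be the Hurwitz space of simply branched covers $C\to Y$ of degree $k$ with $b$ branch points and monodromy group $S_k$. It is irreducible by \cite[Theorem 1.1]{GHS}.

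\begin{Thm}\label{thm:cover}
There are an absolute constant $\delta_0\in(0,1]$ and a constant $A=A(g_Y)$ such that a very general $C\in\cH_{k,b}$ satisfies
\[
Q(C)\leq A\,\Phi(k,b),\qquad
\Phi(k,b)\coloneqq\max\left\{k^2\Big(\frac kb\Big)^{\delta_0},\ b^2\Big(\frac b{k^2}\Big)^{\delta_0}\right\}.
\]
\end{Thm}

When $b$ is a power of $k$ with exponent slightly larger than one, the bound is smaller than $k^2$ by a power of $k$. In other words, general branch points also remove almost all the sections contributed by the $k$ copies of $Y$. This is what Theorem \ref{thm:bundle} requires. Our exponents are very small and we do not determine the optimal ones. In particular, for a very general curve of genus $g$ we only obtain $\bn_C=O(g^{1-\delta_0/6})$ (Remark \ref{rem:general}), while line bundles give $\bn_C\geq\lfloor\sqrt g\rfloor$.

\subsection*{Method of the proof}
We prove Theorem \ref{thm:cover} by induction on $k$. Degenerating $C$ to a union of $M$ covers of degree about $k/M$ bounds $Q(C)$ by roughly $M^2$ times the value on the components. It suffices to improve this by a fixed factor for one fixed $M$.

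If there is no improvement, then the limit of a bundle on $C$ is almost extremal on every component, and stays so after twisting by components. On one component $Z$, this forces the evaluation of sections to have unexpectedly small rank along each of $M-1$ general divisors. We then move all these divisors onto a small tail $B$ of $Z$. This second limit is taken with respect to the \emph{linear} stability of the space of sections, so that the sections still generate the bundle on $B$.

Finally, we are free to choose $B$. We take an \'etale cover of a genus two curve built from expander graphs, and we take the divisors to be random halves of fibres. A vortex equation and the spectral gap show that the coherent system obtained on $B$ cannot exist.

\subsection*{Related works}
Raynaud \cite{Ray} showed that line bundles do not suffice in Faltings' criterion. Effective forms of the criterion bound $\rk F$ in terms of $\rk E$; see \cite{Pop} and the recent linear bounds in \cite{Lin}. For pencils, the analogous bounds are due to Derksen--Makam \cite{DM}, and Bl\"aser--Jindal--Pandey \cite{BJP} obtain the factor $1-\frac1{k+1}$ from $k\times k$ matrices. In these results $F$, respectively $X$, is chosen after $E$, respectively $\mathbf A$. Likewise, the approximation theorems of \cite{Luck,MSY} treat one matrix at a time.

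The $\Gamma$-BMT conjecture, which motivated \cite{FKLR}, has since been proved by Li--Liu--Perry--Zhao \cite{LLPZ}. Rank-uniform Brill--Noether bounds also govern stability conditions on coherent systems; see \cite[Section 2]{FNO}. For curves on K3 surfaces, such bounds were obtained by wall-crossing by Feyzbakhsh--Li \cite{FL}. As noted in \cite{FKLR}, they give $\bn_C\leq\frac g4+1+\frac1g$ for a very general curve.

Twisting by components is the basic device of limit linear series \cite{EH}. Linear stability goes back to Mumford \cite{Mum} and Gieseker \cite{Gie}, and Proposition \ref{prop:limit} is modelled on Langton's argument \cite{Lan}. The link between balanced metrics on bundles and the spectral gap appears in Arezzo--Ghigi--Loi \cite{AGL}, and the use of Hilbert--Schmidt norms to bound ranks in Lubotzky--Zelmanov \cite{LZ}. Our analytic input is the Hitchin--Kobayashi correspondence of \'Alvarez-C\'onsul--Garc\'ia-Prada \cite{AG}.

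\subsection*{Organization}
Section \ref{sec:pre} contains the degeneration tools. In Section \ref{sec:cover}, we prove Theorem \ref{thm:cover} assuming the existence of the curves $B$, which are constructed in Section \ref{sec:test}. Theorems \ref{thm:bundle} and \ref{thm:pencil} are deduced in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

For a bundle $E$ on a smooth curve, we write $\bchi(E)\coloneqq\chi(E)/\rk E$. We abbreviate Harder--Narasimhan to HN. By Clifford's theorem \cite[Theorem 2.1]{BGN}, a semistable bundle of slope in $[0,2g-2]$ has $h^0\leq\frac12\deg+\rk$. Hence for semistable $E$,
\begin{equation}\label{eq:cliff}
h^0(E)h^1(E)\neq0\quad\Longrightarrow\quad h^0(E)+h^1(E)\leq(g+1)\rk E.
\end{equation}

\subsection{Specialization}\label{subsec:spec}
In a flat polarised family of curves over a discrete valuation ring, a semistable sheaf on the generic fibre extends, after a finite base change, to a flat family with semistable special fibre (\cite{Lan}, \cite[Theorem 4.3.7]{HL}). Together with boundedness and the semicontinuity of $h^0$, this shows that the following loci are closed for fixed $r,d,j$:
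\begin{enumerate}
\item[(a)] the locus in $\cM_g$ of curves carrying a semistable bundle of rank $r$ and degree $d$ with $h^0\geq j$;
\item[(b)] the locus, in the stack of bundles on $Y$, of those $F$ for which $h^0(E\otimes F)\geq j$ for some semistable $E$ of rank $r$ and degree $d$.
\end{enumerate}
The loci in (a) are defined over $\Q$. Fix a countable algebraically closed field $\Bbbk\subset\C$ over which $Y$ is defined, and call a point of a moduli space \emph{generic} if it lies over the generic point over $\Bbbk$. Any triple $(r,d,j)$ which occurs on a generic member of $\cH_{k,b}$ then occurs on every member.

\subsection{Smoothing covers}
A connected simply branched cover $C\to Y$ with at least one branch point has full symmetric monodromy if and only if $\pi_1(C)\to\pi_1(Y)$ is onto. Indeed, the local monodromies generate a product of symmetric groups, whose orbits form the maximal \'etale subcover.

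\begin{Lem}\label{lem:smooth}
Let $C_0$ be a connected nodal curve with smooth components, and let $C_0\to Y$ be finite of degree $k$ and unramified on both branches of each node. Assume that some component is $\pi_1$-surjective onto $Y$. Let $b$ be the total ramification of the components plus twice the number of nodes, and assume $b\geq2k$. Then $C_0$ is the special fibre of a family with regular total space whose other fibres lie in $\cH_{k,b}$.
\end{Lem}

\begin{proof}
Over a small disc with coordinate $z$, the cover is a disjoint union of pieces $z=w^j$ and $w^2=z^2$. Replace them by $z=w^j+t(aw+c)$ and $w^2=(z-ct)^2-t$, with general constants $a,c$, and keep the cover unchanged elsewhere. The total space is smooth and the nearby fibres $C_t$ are simply branched. Their monodromy is $S_k$ because $\pi_1(C_t)\to\pi_1(C_0)$ is onto.
\end{proof}

\subsection{Linear semistability}
A \emph{coherent system} $(E,V)$ on a smooth curve is a non-zero bundle with a subspace $V\subset H^0(E)$. Its \emph{density} is $\dim V/\rk E$. For a reduced divisor $D$, we write $\rho_D(V)$ for the rank of $V\to E|_D$.

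\begin{Def}
We say $(E,V)$ has \emph{level at least $y$} if, for every quotient bundle $E\to E''$, the image of $V$ in $H^0(E'')$ has dimension at least $y\rk E''$. It is \emph{linearly semistable} if its level is at least its density.
\end{Def}

Equivalently, a system of density $v$ is linearly semistable if every subspace $U\subset V$ generates a subsheaf of rank at least $\dim U/v$. A system of positive level is generically generated. By repeatedly taking a subbundle $E'$ for which $(E',V\cap H^0(E'))$ has maximal density, we can filter any system so that the factors are linearly semistable with non-increasing densities.

The next result says that the level can be distributed at will among the components of a degeneration.

\begin{Prop}\label{prop:limit}
Let $\cC$ be a flat projective curve over $\C[[t]]$ with smooth generic fibre, whose special fibre is nodal with $\nu$ nodes and smooth components $C_i$. Let $(E,V)$ be a linearly semistable system of rank $r$ and density $v>0$ on the geometric generic fibre. Write $v=\sum y_i$ with $y_i\in\Q_{\geq0}$. Then there are generically generated systems $(E_i,V_i)$ on $C_i$, of rank $r$ and level at least $y_i$, such that
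\[
\sum_i\bchi(E_i)\leq\bchi(E)+\nu .
\]
Moreover, $\rho_D(V_i)\leq\rho_D(V)$ whenever $D$ is a union of disjoint sections meeting $C_i$ away from the nodes.
\end{Prop}

\begin{proof}
After a finite base change, $(E,V)$ is defined over $\C((t))$. The surface $\cC$ is normal, and $t$ is a uniformiser at the generic point $\eta_i$ of $C_i$. A $\C[[t]]$-lattice $\Lambda\subset V$ generates an $\cO_{\cC,\eta_i}$-lattice $\Lambda_i$ in the generic stalk of $E$. Let $a(\Lambda)$ and $a_i(\Lambda)$ be the valuations of $\det\Lambda$ and $\det\Lambda_i$ relative to fixed lattices, and set
\[
f(\Lambda)\coloneqq a(\Lambda)-\sum_iy_ia_i(\Lambda).
\]

We first show that $f$ is bounded below. Consider the wedge product $\Psi\in\Hom(\wedge^rV,H^0(\det E))$. Take a basis $e_1,e_2,\dots$ of $V$ over the algebraic closure and weights $w_1\leq w_2\leq\cdots$ with sum zero. Let $I$ be the set of $j$ at which the generic rank of $e_1,\dots,e_j$ jumps. Then $\Psi(e_I)\neq0$, and $|I\cap[1,j]|\geq j/v$ by linear semistability. Summation by parts gives $\sum_{j\in I}w_j\leq0$. By the Hilbert--Mumford criterion, some homogeneous $\SL(V)$-invariant polynomial, of degree $q>0$, does not vanish at $\Psi$. Evaluate it on $\Psi$ written in a basis of $\Lambda$. The result has valuation $\frac qva(\Lambda)$ plus a constant. On the other hand, each $r$-fold wedge of basis vectors has valuation at least $a_i(\Lambda)$ at $\eta_i$, and all norms on $H^0(\det E)$ are equivalent. So $a(\Lambda)-va_i(\Lambda)$ is bounded below for each $i$, and hence so is $f$.

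As $f$ takes values in a discrete set, it has a minimiser $\Lambda$. For $U\subset\Lambda/t\Lambda$, let $r_i(U)$ be the dimension of its span in $\Lambda_i/t\Lambda_i$, and let $\Lambda'\subset\Lambda$ be its preimage. Then $a(\Lambda')-a(\Lambda)=vr-\dim U$ and $a_i(\Lambda')-a_i(\Lambda)=r-r_i(U)$. Therefore $f(\Lambda')\geq f(\Lambda)$ reads
\begin{equation}\label{eq:KN}
\dim U\leq\sum_iy_i\,r_i(U).
\end{equation}

Let $\cE$ be the reflexive extension of $E$ to $\cC$ with stalks $\Lambda_i$ at $\eta_i$. It is locally free away from the nodes, $\Lambda\subset H^0(\cE)$, and its special fibre $\cE_0$ is torsion-free. Let $E_i$ be $\cE|_{C_i}$ modulo torsion, and let $V_i$ be the image of $\Lambda$. Applying \eqref{eq:KN} to the kernel of $\Lambda/t\Lambda\to H^0(E'')$, for a quotient bundle $E''$ of $E_i$, gives the bound on the level. The map $\cE_0\to\bigoplus E_i$ is injective. At each node its cokernel is a quotient of both adjacent $E_i$, so it has length at most $r$. This gives the bound on Euler characteristics. The last claim holds because the rank of a matrix can only drop modulo $t$.
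\end{proof}

\section{Brill--Noether bounds for general covers}\label{sec:cover}

In this section, we deduce Theorem \ref{thm:cover} from the following statement, which is proved in Section \ref{sec:test}.

\begin{Thm}\label{thm:test}
There are absolute constants $m,N_0\in\Z_{\geq2}$ and $\beta\in(0,1)$, and an infinite set $\cN\subset\Z_{>0}$ whose consecutive elements have ratio at most $N_0$, with the following property. For each $n\in\cN$, there are a smooth curve $B$ of genus $n+1$, a map $B\to\PP^1$ of degree $e=4n^{1/4}$, and disjoint reduced divisors $D_1,\dots,D_{2m}$ on $B$ with $0<\deg D_a\leq n$ and $\sum\deg D_a=mn$, such that for any $\theta\in(0,\frac12]$ no coherent system $(E,V)$ on $B$ satisfies all of
\begin{equation}\label{eq:forbidden}
\text{level at least }8\theta n,\qquad
\bchi(E)\leq(8+3\beta)n,\qquad
\sum_a\rho_{D_a}(V)\leq(1+\beta)\theta mn\rk E .
\end{equation}
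\end{Thm}

Put $M\coloneqq2m+1$ and $T\coloneqq m+10$. Fix $\epsilon>0$ such that
\begin{equation}\label{eq:eps}
M\epsilon<\beta\qquad\text{and}\qquad\frac{m+M^2\epsilon}{1-M\epsilon/\beta}\leq(1+\beta)m .
\end{equation}
Set $\eta\coloneqq\epsilon/(16T^2)$ and $\kappa\coloneqq\epsilon\eta/(8N_0)$. Define $\kappa_1$ by $(1+\kappa_1)^4=1+\kappa$, and choose $\delta_0\in(0,1]$ with $(4M)^{\delta_0}\leq1+\kappa_1$. All these constants are absolute.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
We use induction on $k$. The genus of $C$ is $g=1+k(g_Y-1)+b/2$. By \eqref{eq:cliff}, the statement holds for large $A$ when $k$ is bounded, when $b\geq k^2$, or when $b\leq16g_Yk$. So we assume that $k$ is larger than an absolute constant and that $16g_Yk<b<k^2$. In particular $g+1\leq b$.

Suppose that a generic $C\in\cH_{k,b}$ carries a semistable bundle of rank $r$ with
\begin{equation}\label{eq:counter}
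h^0=Mry,\qquad h^1=Mrx,\qquad M^2xy>A\,\Phi(k,b).
\end{equation}
By Serre duality, we may assume $y\leq x$. We set
\[
s\coloneqq x+y,\qquad u\coloneqq y-x,\qquad\theta\coloneqq y/s\in(0,\tfrac12].
\]
Then $2\sqrt A/M\leq s\leq b/M$, by $\Phi\geq1$ and \eqref{eq:cliff}. If $A$ is large in terms of $g_Y$, we can therefore choose $n\in\cN$ with
\begin{equation}\label{eq:n}
\eta s/N_0\leq n\leq\eta s\qquad\text{and}\qquad eg_Y+1\leq\beta n .
\end{equation}
Note that $e\leq4\sqrt k$. We will use generic covers of three types:
\begin{align*}
(k_1,b_1)&\coloneqq\big(\lfloor k/M\rfloor,\ 2\lfloor b/2M\rfloor\big),\\
(k_2,b_2)&\coloneqq\big(k-2mk_1,\ b-2mb_1-2mn\big),\\
(k_3,b_3)&\coloneqq\big(k_2-e,\ b_2-2n-2e-2\big).
\end{align*}
Each of them satisfies $\frac k{2M}\leq k_i\leq(1+\kappa_1)\frac kM$ and $\frac b{2M}\leq b_i\leq(1+\kappa_1)\frac bM$. Hence $b_i\geq2k_i$, and
\[
\Phi(k_i,b_i)\leq(1+\kappa_1)^3(4M)^{\delta_0}M^{-2}\Phi(k,b).
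\]
By induction and \eqref{eq:counter}, a generic cover of any of these types has
\begin{equation}\label{eq:ind}
Q\leq(1+\kappa)xy .
\end{equation}

Next, we choose a pointed curve of the second type. Let $(B,D_a)$ be as in Theorem \ref{thm:test}, and let $Z'\in\cH_{k_3,b_3}$ be generic. Attach a copy of $Y$ to $B$ at each of the $e$ points of a general fibre of $B\to\PP^1$. Then attach $Z'$ to one of these copies at one node, lying over a general point of $Y$. This gives a stable pointed curve $(Z_0,D_a)$ with $e+1$ nodes.

We claim that it is a limit of pointed members of $\cH_{k_2,b_2}$. Transplant the branch locus of $B\to\PP^1$ into a small disc of $Y$, and extend trivially outside the disc. We get a cover $B'\to Y$ of degree $e$ and total ramification $2n+2e$. When the branch locus is rescaled to a point, $B'$ converges to the union of $B$ and the $e$ copies of $Y$. By Lemma \ref{lem:smooth}, each $B'\cup Z'$ is a limit of members of $\cH_{k_2,b_2}$, and hence so is $Z_0$. The claim follows since forgetting marked points is flat.

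Thus there is a family of stable pointed curves over $\C[[t]]$ with special fibre $(Z_0,D_a)$, whose geometric generic fibre $(Z,D_a)$ is a generic pointed member of $\cH_{k_2,b_2}$. Using a $\Bbbk$-isomorphism $\overline{\C((t))}\cong\C$, we may also regard $(Z,D_a)$ as a complex curve. The rest of the proof has three steps.

\medskip
\noindent\textbf{Step I.} By Proposition \ref{prop:step1}, $Z$ carries an almost extremal bundle whose sections have small rank along every $D_a$.

\smallskip
\noindent\textbf{Step II.} By Proposition \ref{prop:step2}, it has a linearly semistable subquotient with the same properties.

\smallskip
\noindent\textbf{Step III.} By Proposition \ref{prop:step3}, the limit of this subquotient on $B$ satisfies \eqref{eq:forbidden}. This contradicts Theorem \ref{thm:test}.
\end{proof}

We keep the above notation for the rest of the section. The bound \eqref{eq:ind} will be used in the following linearised form.

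\begin{Lem}\label{lem:linear}
On a curve satisfying \eqref{eq:ind}, the following hold.
\begin{enumerate}
\item[(a)] If $F$ is semistable and $\bchi(F)\leq u+t$ with $|t|\leq Tn$, then $h^0(F)/\rk F\leq y+\theta(t+\epsilon n)$.
\item[(b)] If $(F,V)$ has level at least $y+\theta t$ with $|t|\leq(T-1)n$, then $\bchi(F)\geq u+t-\epsilon n$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\psi(w)\coloneqq\frac12\big(w+\sqrt{w^2+4xy}\big)$, the positive solution of $\psi(\psi-w)=xy$. It is increasing, and \eqref{eq:ind} gives $h^0(F)/\rk F\leq(1+\kappa)\psi(u+t)$. We have $\psi(u)=y=\theta s$ and $\psi'(u)=\theta$. For $|t|\leq s/2$, we have $\psi''(u+t)\leq16\theta/s$, so
\[
\psi(u+t)\leq y+\theta t+8\theta t^2/s\leq4\theta s .
\]
By \eqref{eq:n}, $Tn\leq s/2$, and both $8T^2n^2/s$ and $4\kappa s$ are at most $\epsilon n/2$. This proves (a). Part (b) follows by applying (a) to the last HN factor of $F$.
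\end{proof}

\subsection{Step I: from the cover to one component}
For a bundle $F$ of rank $r$, put $\ell(F)\coloneqq ry+\theta(\chi(F)-ru)$.

\begin{Prop}\label{prop:step1}
There is a bundle $E_Z$ of rank $r$ on $Z$, whose HN factors have $\bchi\in[u,u+mn]$, such that
\[
h^0(E_Z)\geq\ell(E_Z)-(M-1)\theta\epsilon nr
\qquad\text{and}\qquad
\sum_a\rho_{D_a}\big(H^0(E_Z)\big)\leq(m+M^2\epsilon)\theta nr .
\]
\end{Prop}

\begin{proof}
Take very general covers $C_1,\dots,C_{2m}\in\cH_{k_1,b_1}$. Glue $C_a$ to $Z$ along $D_a$, using points of $C_a$ with the same images in $Y$. By Lemma \ref{lem:smooth}, the resulting curve is the special fibre of a regular family $\cC$ with general fibre in $\cH_{k,b}$. By Section \ref{subsec:spec}, the geometric generic fibre carries a semistable bundle of rank $r$ with $\chi=Mru$ and $h^0\geq Mry$. Let $E_0$ be a semistable limit of it, for a polarisation of degree one on each of the $M$ components.

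Let $E_Z$ be $E_0|_Z$ modulo torsion. There is an exact sequence
\[
0\to\bigoplus_aE_a\to E_0\to E_Z\to0
\]
with $E_a$ a bundle of rank $r$ on $C_a$. A subsheaf of $E_0$ supported on one component has $\bchi\leq u$, and such a quotient has $\bchi\geq u$. As $E_Z(-\sum D_a)\subset E_0$, the HN factors of $E_Z$ have $\bchi\in[u,u+mn]$. Similarly, $E_a$ contains the twist by $-D_a$ of $E_0|_{C_a}$ modulo torsion, so its HN factors have $\bchi\in[u-n,u]$. Applying Lemma \ref{lem:linear}(a) to HN factors, we get
\begin{equation}\label{eq:upper}
h^0(F)\leq\ell(F)+\theta\epsilon nr\qquad\text{for }F=E_Z,\ E_a,\ E_a(D_a).
\end{equation}
On the other hand,
\[
\ell(E_Z)+\sum_a\ell(E_a)=Mry\leq h^0(E_0)\leq h^0(E_Z)+\sum_ah^0(E_a),
\]
which gives the first inequality.

Twisting by $\cO_\cC(-C_a)$ does not change the bundle on the generic fibre. It replaces $E_Z$ by $E_Z(-D_a)$ and $E_a$ by $E_a(D_a)$. The same argument then gives
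\[
h^0(E_Z(-D_a))\geq\ell(E_Z)-\theta r\deg D_a-(M-1)\theta\epsilon nr .
\]
Together with \eqref{eq:upper}, this yields $\rho_{D_a}(H^0(E_Z))\leq\theta r(\deg D_a+M\epsilon n)$. Now sum over $a$.
\end{proof}

\subsection{Step II: from bundles to linearly semistable systems}

\begin{Prop}\label{prop:step2}
There is a linearly semistable system $(F,V)$ on $Z$, of density $y+\theta t$ with $-n\leq t\leq(m+1)n$, such that
\[
\bchi(F)\leq u+t+\beta n\qquad\text{and}\qquad\sum_a\rho_{D_a}(V)\leq(1+\beta)\theta mn\rk F .
\]
\end{Prop}

\begin{proof}
Filter $(E_Z,H^0(E_Z))$ with linearly semistable factors $(F_i,V_i)$, of ranks $r_i$ and non-increasing densities $y+\theta t_i$. Since $F_1\subset E_Z$, Lemma \ref{lem:linear}(a) gives $t_i\leq t_1\leq(m+1)n$. Write $\bchi(F_i)=u+t_i+f_i$. Then $\sum r_if_i=(\ell(E_Z)-h^0(E_Z))/\theta$, so
\begin{equation}\label{eq:markov}
\sum_ir_i(f_i+\epsilon n)\leq M\epsilon nr .
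\end{equation}
If $t_i\geq-n$, then $f_i+\epsilon n\geq0$ by Lemma \ref{lem:linear}(b). The factors with $t_i<-n$ form a quotient of $E_Z$, which has $\bchi\geq u$. Hence the rank-weighted average of $f_i$ over these factors is at least $n$.

Call $i$ \emph{good} if $t_i\geq-n$ and $f_i\leq\beta n$. By \eqref{eq:markov}, the good factors have total rank at least $(1-M\epsilon/\beta)r$. The rank of a filtered map is at least the sum of the ranks of its graded pieces, so $\sum_{i,a}\rho_{D_a}(V_i)\leq(m+M^2\epsilon)\theta nr$. By \eqref{eq:eps}, some good factor has the required properties.
\end{proof}

\subsection{Step III: from the component to the test curve}

\begin{Prop}\label{prop:step3}
The curve $B$ carries a coherent system satisfying \eqref{eq:forbidden}.
\end{Prop}

\begin{proof}
Apply Proposition \ref{prop:limit} to the system $(F,V)$ of Proposition \ref{prop:step2} and the degeneration of $Z$ to $Z_0$. We give weight $8\theta n$ to $B$, weight $y+\theta(t-8n)>0$ to $Z'$, and weight zero to the copies of $Y$. The system $(E_B,V_B)$ on $B$ satisfies the first and third conditions in \eqref{eq:forbidden}. By Lemma \ref{lem:linear}(b), the bundle on $Z'$ has $\bchi\geq u+t-8n-\epsilon n$. The bundles on the copies of $Y$ are generically generated, so they have $\bchi\geq1-g_Y$. Using \eqref{eq:n}, we obtain
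\[
\bchi(E_B)\leq(u+t+\beta n)+(e+1)-(u+t-8n-\epsilon n)+e(g_Y-1)\leq(8+3\beta)n.\qedhere
\]
\end{proof}

\section{Test curves}\label{sec:test}

In this section, we prove Theorem \ref{thm:test}. We write $X\lesssim X'$ if $X$ is at most an absolute constant times $X'$.

\subsection{Construction}
Fix a genus two curve $B_0$ which is a double cover of an elliptic curve $J$, with a K\"ahler form $\omega$ of area $2\pi$ and a coordinate disc $\{|z|<2\}$. The map $\pi_1(B_0)\to\pi_1(J)$ is onto. Compose it with a surjection to $\Z$, and choose standard generators $a_1,b_1,a_2,b_2$ of $\pi_1(B_0)$ which map to $0,0,0,1$.

For a large prime $p$, let $\Gamma\coloneqq\SL_2(\mathbb F_p)$, $q\coloneqq|\Gamma|$ and $G\coloneqq\Gamma\times\Z/q^3$. Define a surjection $\pi_1(B_0)\to G$ by
\[
a_1\mapsto\left(\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),0\right),\quad
a_2\mapsto\left(\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right),0\right),\quad
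b_1\mapsto(1,0),\quad b_2\mapsto(1,1).
\]
Let $\pi\colon B\to B_0$ be the associated \'etale $G$-cover. It has degree $n=q^4$, and $B$ has genus $n+1$. These $n$ form the set $\cN$, whose consecutive ratios are bounded by Bertrand's postulate. The curve $B/\Gamma$ is a double cover of an elliptic curve, so $B$ has a map to $\PP^1$ of degree $4q=4n^{1/4}$. We pull $\omega$ back to $B$, and write $\av f$ for the mean of a function over $B$.

Let $t\in B_0$ be a point with $|z(t)|<\frac12$. We call $S\subset\pi^{-1}(t)$ \emph{separating} if, for all $\gamma\neq\gamma'$ in $G$ and every $\Gamma$-orbit $O\subset\pi^{-1}(t)$, there are at least $q/10$ points $x\in O$ for which exactly one of $\gamma x,\gamma'x$ lies in $S$.

A uniformly random $S$ is separating with positive probability when $p$ is large. Indeed, among the pairs $\{\gamma x,\gamma'x\}$ with $x\in O$, we can find $q/3$ disjoint ones. These are split independently with probability $\frac12$. By Hoeffding's inequality, the condition for $(\gamma,\gamma',O)$ fails with probability exponentially small in $q$, and there are at most $q^{12}$ conditions.

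For $x\in\pi^{-1}(t)$, let $\Delta_x\supset R_x$ be the lifts around $x$ of the disc $|z-z(t)|\leq1$ and the annulus $\frac14\leq|z-z(t)|\leq\frac12$.

\begin{Lem}\label{lem:poincare}
Suppose that $\Omega\subset\pi^{-1}(t)$ contains at least $q/10$ points of each $\Gamma$-orbit. Then every Lipschitz function $f$ on $B$ satisfies
\[
\int_Bf^2\lesssim\int_B|df|^2+\sum_{x\in\Omega}\int_{R_x}f^2 .
\]
\end{Lem}

\begin{proof}
Let $\bar f(x)$ be the mean of $f$ on $R_x$. In the universal cover of $B_0$, fix a bounded smooth connected domain containing a fundamental domain, a lift of the coordinate disc, and its translates by $a_1$ and $a_2$. Apply the Poincar\'e inequality on this domain to each of its $n$ maps to $B$ over $B_0$, and sum. With $x\cdot a_i$ denoting monodromy, we get, uniformly in $t$,
\[
\int_Bf^2\lesssim\int_B|df|^2+\sum_x\bar f(x)^2,\qquad
\sum_{x,i}\big|\bar f(x\cdot a_i)-\bar f(x)\big|^2\lesssim\int_B|df|^2 .
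\]
On each $\Gamma$-orbit, the edges $\{x,x\cdot a_i\}$ form the Cayley graph of $\SL_2(\mathbb F_p)$ for the two elementary matrices. By Selberg's theorem, these graphs have a uniform spectral gap \cite[Theorem 4.4.2]{Lub}. So the second sum controls the squared $\ell^2$-distance from $\bar f$ to a function which is constant on orbits. As $\Omega$ has density at least $\frac1{10}$ in each orbit, we get $\sum_x\bar f(x)^2\lesssim\int_B|df|^2+\sum_{x\in\Omega}\bar f(x)^2$, and the result follows.
\end{proof}

\subsection{Pairs and vortex metrics}
Let $\alpha\in(0,1)$ be a parameter, to be fixed in Proposition \ref{prop:key}. A \emph{pair} $(E,W)$ is a non-zero bundle $E$ on $B$ with a subsheaf $W\subset\pi_*E$. Its slope is
\[
\tau(E,W)\coloneqq\frac{\deg E+\alpha\rk W}{n\rk E}.
\]
The pair is \emph{stable} if $\tau(E',W\cap\pi_*E')<\tau(E,W)$ for every proper non-zero subbundle $E'$. By repeatedly taking a subbundle of maximal slope and, among those, of minimal rank, we can filter any pair so that the factors are stable with non-increasing slopes.

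We work on $H\coloneqq\pi^*\pi_*E=\bigoplus_{\gamma\in G}\gamma^*E$, and only use Hermitian metrics for which this sum is orthogonal. For $P\in\End H$, we write $P_{\gamma\gamma'}$ for its blocks and $P_{\rm d}$ for its block-diagonal part. We denote the Hilbert--Schmidt norm by $|\cdot|$ and the trace norm by $|\cdot|_1$. The curvature of a metric is written as $-i\Theta\,\omega$. With our normalisation, $\av{\tr\Theta}$ is the degree divided by $n$.

\begin{Lem}\label{lem:metric}
Let $(E,W)$ be stable of slope $\tau$, and let $\zeta>0$. There is a metric on $H$ with
\[
\Theta=\tau-\alpha P_{\rm d}+\Xi,\qquad\av{|\Xi|_1}\leq\zeta,
\]
where $P$ is the orthogonal projection onto the saturation of $\pi^*W$.
\end{Lem}

\begin{proof}
We may assume that $W$ is saturated; let $w$ be its rank. View the inclusion $\varphi=(\varphi_\gamma)\colon\pi^*W\to\bigoplus\gamma^*E$ as a quiver bundle with one source and $n$ sinks. For $\sigma>0$, define the slope of such a quiver bundle $U\to\bigoplus H_\gamma$ by
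\[
\mu_\sigma\coloneqq\frac{\frac1n\sum\deg H_\gamma+\frac\sigma n\deg U+\alpha\rk U}{\sum\rk H_\gamma+\sigma\rk U}.
\]
For our quiver bundle, $\mu_\sigma=\tau+O(\sigma)$. We claim that it is $\mu_\sigma$-polystable for small $\sigma$. The group $G$ acts on it, permuting the sinks. The maximal destabilising subobject, and in the semistable case the socle, are saturated and $G$-invariant. Such a subobject comes from subbundles $E'\subset E$ and $W'\subset W\cap\pi_*E'$. If it is proper and non-zero, then $\deg E'+\alpha\rk W'-\tau n\rk E'$ is negative by stability, and it ranges over a discrete closed set. Also, $\deg W'$ is bounded above. So all these subobjects have smaller $\mu_\sigma$ once $\sigma$ is small, which proves the claim.

By \cite[Theorem 3.1]{AG}, a $\mu_\sigma$-polystable quiver bundle has metrics solving the quiver vortex equations. Writing $\Upsilon\coloneqq\varphi\varphi^*$, they read
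\[
\Theta+\Upsilon_{\rm d}=\mu_\sigma\ \text{ on }H,\qquad
\sigma\Theta_W-\varphi^*\varphi=\sigma\mu_\sigma-\alpha\ \text{ on }\pi^*W .
\]
The trace of the second equation gives $\av{\tr\Upsilon}=\alpha w+O(\sigma)$. Since $\varphi$ is holomorphic, the Bochner formula gives
\[
0\leq\av{\tr\big((\Theta\varphi-\varphi\Theta_W)\varphi^*\big)}
=-\av{|\Upsilon_{\rm d}|^2}+\sigma^{-1}\av{\alpha\tr\Upsilon-|\Upsilon|^2}.
\]
Therefore $\av{|\Upsilon-\alpha P|^2}=\av{|\Upsilon|^2-2\alpha\tr\Upsilon}+\alpha^2w\leq\alpha^2w-\alpha\av{\tr\Upsilon}=O(\sigma)$. It remains to take $\sigma$ small.
\end{proof}

For a subsheaf $U\subset\pi_*E$ and $S\subset\pi^{-1}(t)$, let $\rho_S(U)$ be the rank of $U|_t\to E|_S$. We write $S^c$ for the complement of $S$ in the fibre. The following is the key estimate.

\begin{Prop}\label{prop:key}
There is an absolute constant $\alpha\in(0,1)$ for which the following holds. Let $(E,W)$ be stable of slope $\tau$, and let $U\subset\pi_*E$ be a subbundle of rank $u$ contained in the saturation of $W$. Then $\deg U\leq\tau u$, and for every separating $S$,
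\[
\deg U\leq\big(\tau-\tfrac34\alpha\big)u+c,\qquad\text{where }c\coloneqq\rho_S(U)+\rho_{S^c}(U)-u\geq0 .
\]
\end{Prop}

\begin{proof}
Take the metric of Lemma \ref{lem:metric}. Let $\Pi\leq P$ be the orthogonal projection onto $\pi^*U$, and put $\mathsf e\coloneqq\av{|\dbar\Pi|^2}$. We have $\tr(\Pi P_{\rm d})=\tr(\Pi_{\rm d}P)\geq|\Pi_{\rm d}|^2$. So the Chern--Weil formula gives
\begin{equation}\label{eq:CW}
\deg U=\av{\tr(\Pi\Theta)}-\mathsf e\leq\tau u-\alpha\av{|\Pi_{\rm d}|^2}-\mathsf e+\zeta .
\end{equation}
This proves the first claim. Below we show that, for an absolute constant $C_0\geq1$ independent of $\alpha$,
\begin{equation}\label{eq:off}
u-\av{|\Pi_{\rm d}|^2}=\sum_{\gamma\neq\gamma'}\av{|\Pi_{\gamma\gamma'}|^2}\leq C_0\,(c+\alpha u+\mathsf e+\zeta).
\end{equation}
The second claim then follows from \eqref{eq:CW} by taking $\alpha\coloneqq1/(4C_0)$ and letting $\zeta\to0$.

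Fix $x\in\pi^{-1}(t)$, and recentre $z$ so that $\Delta_x=\{|z|\leq1\}$. Put $S_x\coloneqq\{\gamma\colon\gamma x\in S\}$, and split $H=H'\oplus H''$ with $H'\coloneqq\bigoplus_{\gamma\in S_x}\gamma^*E$. Let $\lambda_1,\dots,\lambda_u\in[0,1]$ be the eigenvalues of the compression to $\pi^*U$ of the projection onto $H'$. Then
\begin{equation}\label{eq:cut}
\sum_i\lambda_i(1-\lambda_i)=\sum_{\gamma\in S_x,\ \gamma'\notin S_x}|\Pi_{\gamma\gamma'}|^2 .
\end{equation}

Multiply the metric on $H''$ by $|z|^2$. On the punctured disc, this does not change $\Theta$. It multiplies the induced metric on $\det\pi^*U$ by $e^\psi$, where
\[
\psi=\sum_i\log\big(\lambda_i+|z|^2(1-\lambda_i)\big).
\]
Let $\widetilde\Pi$ be the projection onto $\pi^*U$ for the new metric. The endomorphisms $P_{\rm d}$ and $\Xi$ are block-diagonal. Hence they are Hermitian for both metrics, with $0\leq P_{\rm d}\leq1$. Comparing the two Chern--Weil formulas, we get
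\[
i\partial\dbar\psi=\big(\tr(\Pi\Theta)-|\dbar\Pi|^2-\tr(\widetilde\Pi\Theta)+|\dbar\widetilde\Pi|^2\big)\,\omega
\ \geq\ -\big(\alpha u+2|\Xi|_1+|\dbar\Pi|^2\big)\,\omega .
\]
Put $I_x\coloneqq\int_{\Delta_x}\big(\alpha u+2|\Xi|_1+|\dbar\Pi|^2\big)\omega$.

The map $(1,z)\colon\pi^*U\to H'\oplus H''$ has rank $\rho_S(U)$ at $z=0$. So $\psi$ is the sum of a smooth function and $2\nu\log|z|$, with $\nu\geq u-\rho_S(U)$. Since $\psi=0$ on $|z|=1$, Jensen's formula shows that the mean of $\psi$ on the circle $|z|=\varrho<1$ is at most
\[
\big(2(u-\rho_S(U))-I_x\big)\log\varrho .
\]
Add the same inequality with $S$ and $S^c$ exchanged, and use
\[
\big(\lambda+\varrho^2(1-\lambda)\big)\big(\varrho^2\lambda+1-\lambda\big)=\varrho^2\big(1+(\varrho^{-1}-\varrho)^2\lambda(1-\lambda)\big).
\]
We find that the mean of $\sum_i\log\big(1+(\varrho^{-1}-\varrho)^2\lambda_i(1-\lambda_i)\big)$ on this circle is at most $2(c+I_x)\log(1/\varrho)$. For $\varrho\in[\frac14,\frac12]$, the $i$-th summand is at least $\lambda_i(1-\lambda_i)$. By \eqref{eq:cut}, we obtain
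\begin{equation}\label{eq:local}
\sum_{\gamma\in S_x,\ \gamma'\notin S_x}\int_{R_x}|\Pi_{\gamma\gamma'}|^2\lesssim c+I_x .
\end{equation}

Finally, apply Lemma \ref{lem:poincare} to $f_{\gamma\gamma'}\coloneqq|\Pi_{\gamma\gamma'}|$, with $\Omega$ the set of $x$ for which exactly one of $\gamma,\gamma'$ lies in $S_x$. This is allowed because $S$ is separating. The Chern connection is block-diagonal, so Kato's inequality gives $\sum|df_{\gamma\gamma'}|^2\leq|\nabla\Pi|^2\lesssim|\dbar\Pi|^2$. Sum over $\gamma\neq\gamma'$ and use \eqref{eq:local}. The discs $\Delta_x$ are disjoint, so $\sum_xI_x\lesssim n(\alpha u+\zeta+\mathsf e)$. Dividing by $n$ gives \eqref{eq:off}.
\end{proof}

\subsection{Bounds on sections}
We now fix $\beta\coloneqq\alpha/200$ and $m\coloneqq\lceil2000/\alpha\rceil$. Choose distinct points $t_1,\dots,t_m$ in $\{|z|<\frac12\}$ and separating sets $S_j\subset\pi^{-1}(t_j)$. The divisors $D_a$ are $S_1,S_1^c,\dots,S_m,S_m^c$. For $W\subset\pi_*E$, put
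\[
\rho(W)\coloneqq\frac1m\sum_a\rho_{D_a}(W).
\]
Let $U\subset W$ be a subsheaf with saturation $\overline U$ in $\pi_*E$. The codimension of the image of $U|_{t_j}$ in $\overline U|_{t_j}$ is at most the length of $\overline U/U$ at $t_j$. Hence
\begin{equation}\label{eq:sat}
\rk U\leq\rho(W)+\tfrac1m(\deg\overline U-\deg U),\qquad
\rho(\overline U)\leq\rho(W)+\tfrac2m(\deg\overline U-\deg U).
\end{equation}

\begin{Lem}\label{lem:sections}
Let $(E,W)$ be stable of slope $\tau\in[0,m)$, and put $\xi\coloneqq\max\{\tau-1-\frac34\alpha,\,3\}$. Then
\[
(1-\tau/m)\,h^0(W)\leq\xi\,\rho(W).
\]
\end{Lem}

\begin{proof}
Let $W'\subset W''\subset W$ be the parts of the HN filtration with slopes $>2$ and $\geq0$, and let $w',w''$ be their ranks. Since $B_0$ has genus two, Clifford's theorem gives
\[
h^0(W)\leq\deg W'-w'+2(w''-w').
\]
Apply Proposition \ref{prop:key} to $\overline{W'}$ and average over the $S_j$. With \eqref{eq:sat} and $m\geq2$, this gives $\deg W'\leq(\tau-\frac34\alpha-1)w'+\rho(W)$. Therefore $h^0(W)\leq(\xi-1)w''+\rho(W)$. Moreover, $\deg W''\geq0$ and $\deg\overline{W''}\leq\tau w''$, so \eqref{eq:sat} gives $(1-\tau/m)w''\leq\rho(W)$. The result follows.
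\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Suppose that $(E,V)$ has rank $r$ and satisfies \eqref{eq:forbidden}. Let $W\subset\pi_*E$ be the subsheaf generated by $V$. Then $\rho(W)\leq(1+\beta)\theta nr$ and $\deg\pi_*E=\deg E\leq(9+3\beta)nr$. As $E$ is generically generated, so is $H$, and all quotients of $E$ and of $\pi_*E$ have non-negative degree. Thus $0\leq\deg W\leq\deg\overline W\leq10nr$, and \eqref{eq:sat} gives $\rk W\leq\frac35nr$.

Filter $(E,W)$ with stable factors $(E_i,W_i)$, of ranks $r_i=\rk E_i$ and slopes $\tau_1\geq\tau_2\geq\cdots\geq0$. Put $\xi_i\coloneqq\tau_i-1-\frac34\alpha\geq-2$. Then
\begin{equation}\label{eq:mean}
\frac1r\sum_ir_i\xi_i=\tau(E,W)-1-\tfrac34\alpha\leq8+3\beta-\tfrac3{20}\alpha .
\end{equation}
The bound on the level gives $\sum_{i\geq j}h^0(W_i)\geq8\theta n\sum_{i\geq j}r_i$ for every $j$. The weights
\[
p_i\coloneqq\frac{\max\{1-\tau_i/m,\,0\}}{\max\{\xi_i,3\}}
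\]
are non-negative and non-decreasing in $i$. By summation by parts and Lemma \ref{lem:sections}, we get
\[
8\theta n\sum_ip_ir_i\leq\sum_ip_ih^0(W_i)\leq\sum_i\rho(W_i)\leq\rho(W)\leq(1+\beta)\theta nr .
\]
For $\xi_i\geq-2$, we have $1/\max\{\xi_i,3\}\geq\frac14-\frac{\xi_i}{64}$ and $\tau_i\leq2\max\{\xi_i,3\}$. So $8p_i\geq2-\frac{\xi_i}8-\frac{16}m$. With \eqref{eq:mean}, we obtain
\[
\beta\geq\frac18\Big(\frac3{20}\alpha-3\beta\Big)-\frac{16}m>\frac{\alpha}{125},
\]
contradicting $\beta=\alpha/200$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{General bundles}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
The lower bound is clear, and by \eqref{eq:cliff} we may assume $k\geq2$. Take $b\coloneqq2\lceil k^{1+\delta_0/4}\rceil$ and $\delta\coloneqq\delta_0^2/8$, so that $\Phi(k,b)\lesssim k^{2-2\delta}$. By Theorem \ref{thm:cover}, there is a cover $f\colon C\to Y$ of degree $k$ with $\sqrt{Q(C)}\leq Ak^{1-\delta}$. Choose a line bundle $L$ on $C$ such that $F_0\coloneqq f_*L$ has the given degree.

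If $E$ is semistable, then so is $f^*E\otimes L$, and $H^i(E\otimes F_0)=H^i(f^*E\otimes L)$. Hence
\begin{equation}\label{eq:ss}
h^0(E\otimes F)\leq\max\{\chi(E\otimes F),0\}+Ak^{1-\delta}\rk E
\end{equation}
holds for $F=F_0$. By Section \ref{subsec:spec}, the validity of \eqref{eq:ss} for all semistable $E$ of fixed rank and degree is an open condition on $F$. The stack of bundles of given rank and degree is irreducible. So a very general $F$ satisfies \eqref{eq:ss} for all semistable $E$. For arbitrary $E$, sum \eqref{eq:ss} over the HN factors. Those with $\chi(-\otimes F)>0$ form a subbundle $E'$, and the result follows.
\end{proof}

\begin{Rem}\label{rem:general}
Take $Y$ elliptic, $b=2g-2$ and $k=\lfloor b^{2/3}\rfloor$ in Theorem \ref{thm:cover}, with $g$ large. By Section \ref{subsec:spec}, a very general curve of genus $g$ has $Q(C)=O(g^{2-\delta_0/3})$, and hence $\bn_C=O(g^{1-\delta_0/6})$.
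\end{Rem}

\subsection{Noncommutative rank}
We use two standard facts; see \cite{Cohn,DM}. First, $\rk\mathbf A(X)\leq k\ncrk\mathbf A$ for all $X\in M_k(\C)^l$. Second, a square pencil is invertible over the free skew field if and only if $\mathbf A(X)$ is invertible for some tuple $X$ of some size. We then call $\mathbf A$ \emph{full}.

We may assume $l\geq2$. Let $Y$ have genus $l$, and fix distinct points $p_0,\dots,p_l,q_1,q_2$. Put $D\coloneqq\sum p_j$ and $D'\coloneqq q_1+q_2$. If $F$ has rank $k$ and $H^*(F)=0$, then $H^0(F(p_j))\cong F(p_j)|_{p_j}$, and evaluation gives maps
\[
u_{ij}\colon H^0(F(p_j))\to F|_{q_i}.
\]
A framing of $F$ along $D+D'$ turns these into $k\times k$ matrices.

\begin{Lem}\label{lem:dominant}
For every $k$, the map $F\mapsto(u_{ij})$ from framed bundles to $M_k(\C)^{2(l+1)}$ is dominant.
\end{Lem}

\begin{proof}
We have $H^0(F(D))=\bigoplus_jH^0(F(p_j))$ and $H^1(F(-D'))\cong F|_{D'}$. Up to sign, the differential is the cup product
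\[
H^1\big(F\otimes F^\vee(-D-D')\big)\to\Hom\big(H^0(F(D)),H^1(F(-D'))\big).
\]
Its dual is the multiplication map on $H^0(F(D))\otimes H^0(K_Y\otimes F^\vee(D'))$. It is enough to show that this is injective for $F=L^{\oplus k}$, with $L$ general of degree $l-1$, and this reduces to $k=1$. The line bundle $N\coloneqq K_Y\otimes L^{-1}(D')$ is general of degree $l+1$, so $|N|$ is a basepoint-free pencil. By the basepoint-free pencil trick, the kernel is $H^0(L(D)\otimes N^{-1})$. It vanishes because this line bundle is general of degree $l-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
For a general framed $F$ with $\chi(F)=0$, define
\[
X_j(F)\coloneqq u_{10}u_{20}^{-1}u_{2j}u_{1j}^{-1},\qquad 1\leq j\leq l .
\]
By Lemma \ref{lem:dominant}, $F\mapsto X(F)\in M_k(\C)^l$ is dominant for every $k$.

Let $\mathbf A$ be a full $s\times s$ pencil. Let $E$ be the kernel of
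\[
\bigoplus_{j=0}^l\cO_Y(p_j)^{\oplus s}\to\cO_{q_1}^{\oplus ls}\oplus\cO_{q_2}^{\oplus s},\qquad
(v_j)\mapsto\Big(\big(v_j(q_1)-v_0(q_1)\big)_{j\geq1},\ \sum_jA_jv_j(q_2)\Big).
\]
This map is onto because $\mathbf A$ is full. So $E$ has rank $(l+1)s$ and degree zero, and $\chi(E\otimes F)=0$. Sending a section to $v_0(q_1)$ gives
\[
H^0(E\otimes F)\cong\ker\mathbf A(X(F)).
\]
By fullness and dominance, this vanishes for a general $F$ of some rank. Hence $E$ has no subbundle of positive degree, so it is semistable. By Theorem \ref{thm:bundle}, for very general $F$ of rank $k$, the tuple $X=X(F)$ satisfies
\begin{equation}\label{eq:corank}
\dim\ker\mathbf A(X)\leq A(l+1)\,k^{1-\delta}s
\end{equation}
for all $s$ and all full $s\times s$ pencils.

For fixed $s$, the full pencils form an open set, so the set of $X$ for which one of them violates \eqref{eq:corank} is constructible. It is not dense, since otherwise it would contain $X(F)$ for very general $F$. Therefore a very general $X$ satisfies \eqref{eq:corank} for every $s$. Finally, a pencil of noncommutative rank $s$ has a full $s\times s$ submatrix, and applying \eqref{eq:corank} to it completes the proof.
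\end{proof}

\begin{thebibliography}{FKLR25}

\bibitem[AG03]{AG} L.~\'Alvarez-C\'onsul and O.~Garc\'ia-Prada, \emph{Hitchin--Kobayashi correspondence, quivers, and vortices}, Comm. Math. Phys. \textbf{238} (2003), 1--33.

\bibitem[AGL07]{AGL} C.~Arezzo, A.~Ghigi and A.~Loi, \emph{Stable bundles and the first eigenvalue of the Laplacian}, J. Geom. Anal. \textbf{17} (2007), 375--386.

\bibitem[BJP18]{BJP} M.~Bl\"aser, G.~Jindal and A.~Pandey, \emph{A deterministic PTAS for the commutative rank of matrix spaces}, Theory Comput. \textbf{14} (2018).

\bibitem[BGN97]{BGN} L.~Brambila-Paz, I.~Grzegorczyk and P.~E.~Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. \textbf{6} (1997), 645--669.

\bibitem[Coh95]{Cohn} P.~M.~Cohn, \emph{Skew fields: theory of general division rings}, Cambridge Univ. Press, 1995.

\bibitem[DM17]{DM} H.~Derksen and V.~Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. \textbf{310} (2017), 44--63.

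\bibitem[EH86]{EH} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem[Fal93]{Fal} G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem[FKLR25]{FKLR} S.~Feyzbakhsh, N.~Koseki, Z.~Liu and N.~Rekuski, \emph{Stability conditions on Calabi--Yau threefolds via Brill--Noether theory of curves}, arXiv preprint, 2025.

\bibitem[FL21]{FL} S.~Feyzbakhsh and C.~Li, \emph{Higher rank Clifford indices of curves on a K3 surface}, Selecta Math. \textbf{27} (2021); arXiv:1810.10825.

\bibitem[FNO26]{FNO} S.~Feyzbakhsh, A.~Novik and A.~Ortega, \emph{Butler's conjecture for K3 curves}, arXiv:2611.08333.

\bibitem[Gie77]{Gie} D.~Gieseker, \emph{On the moduli of vector bundles on an algebraic surface}, Ann. of Math. \textbf{106} (1977), 45--60.

\bibitem[GHS02]{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{A note on Hurwitz schemes of covers of a positive genus curve}, arXiv:math/0205056.

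\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Lan75]{Lan} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975), 88--110.

\bibitem[LLPZ26]{LLPZ} C.~Li, Z.~Liu, A.~Perry and X.~Zhao, \emph{Generalized Bogomolov--Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem[LB26]{Lin} \emph{Linear bounds for generalized theta functions}, preprint, arXiv:2612.46892.

\bibitem[Lub94]{Lub} A.~Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Birkh\"auser, 1994.

\bibitem[LZ08]{LZ} A.~Lubotzky and E.~Zelmanov, \emph{Dimension expanders}, J. Algebra \textbf{319} (2008), 730--738.

\bibitem[L\"uc94]{Luck} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

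\bibitem[MSY23]{MSY} T.~Mai, R.~Speicher and S.~Yin, \emph{The free field: realization via unbounded operators and Atiyah property}, J. Funct. Anal. \textbf{285} (2023).

\bibitem[Mum77]{Mum} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. \textbf{23} (1977), 39--110.

\bibitem[Pop01]{Pop} M.~Popa, \emph{Dimension estimates for Hilbert schemes and effective base point freeness on moduli spaces of vector bundles on curves}, Duke Math. J. \textbf{107} (2001), 469--495.

\bibitem[Ray82]{Ray} M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\end{thebibliography}

\end{document}
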